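# Blow-up of shifted Peregrine and Akhmediev waves in the nonlinear Schrödinger system with parity-time symmetric Kerr nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract -** We study transversely shifted solitons on finite background in the nonlocal nonlinear Schrödinger equation of Ablowitz and Musslimani. Earlier simulations suggested that a small shift ε turns such an input into an intense Peregrine rogue wave. We prove that every sufficiently small nonzero shift makes the field blow up at a finite propagation distance. This holds for the Peregrine soliton and for all Akhmediev breathers outside an explicit countable set of modulation parameters. We determine the blow-up distance up to an error that vanishes with ε. For the Peregrine soliton it is log(1/|ε|) + ½ log log(1/|ε|) plus an explicit constant. We also find the blow-up rate and the limiting profile, and we extend the result to an open class of perturbations. The proof uses a Toda transformation to turn the singularity into a stable zero of a regular solution.

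## 1. Introduction

Parity-time (PT) symmetry entered physics through non-Hermitian Hamiltonians with real spectra [1]. Ablowitz and Musslimani [2] found an integrable nonlinear Schrödinger equation (NLSE) whose self-induced potential has this symmetry. Even solutions of their equation solve the standard NLSE, but a transverse shift destroys the evenness and can destabilize a soliton [3]. Among the even solutions are the Peregrine soliton [4] and the Akhmediev breathers [5], which are the usual prototypes of rogue waves. Gupta and Sarma [6] propagated these solitons on finite background (SFB) numerically. For certain small shifts they observed an intense localized peak, which they identified as a Peregrine rogue wave.

Later work showed that the equation has singular solutions. Genoud [7] used explicit solitons to prove instability by blow-up on zero background. Yang and Yang [8] constructed rational rogue waves, some of which collapse. The work closest to ours is that of Santini [9]. He applied matched asymptotic expansions to periodic perturbations of the plane wave, and found that the first rogue wave is described by Akhmediev-type solutions, which may be regular or singular. Rybalko and Shepelsky obtained long-time asymptotics on a nonzero background under spectral assumptions [10], and continued decaying solutions beyond blow-up [11]. For the standard NLSE, the linear instability of breathers has been analysed with squared eigenfunctions [12-14]. To our knowledge, none of these works determines the fate of a shifted SFB. Such an input belongs to none of the explicit families above, and closeness to a singular solution before its singularity does not by itself imply blow-up.

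In this work we prove that a slightly shifted SFB blows up, and we compute the distance, rate and profile of the collapse. We use squared eigenfunctions, as in [12-14], and a bootstrap from linear to nonlinear growth of the kind used in [15]. The limiting profiles are of the type considered in [9]. To prove that a singularity really forms, we apply the classical Toda (Schlesinger) transformation [16,17] shortly before the collapse. The transformed solution stays regular, and the poles of the field become zeros that survive perturbation.

## 2. Theoretical model

We consider

$$i\psi_z+\tfrac12\psi_{xx}+\psi(x,z)^2\,\psi^*(-x,z)=0. \tag{1}$$

Write $f^\sharp(x)=f^*(-x)$. The pair $q=e^{-iz}\psi$, $r=q^\sharp$ satisfies

$$q_z=i\left[\tfrac12q_{xx}+(qr-1)q\right],\qquad r_z=-i\left[\tfrac12r_{xx}+(qr-1)r\right]. \tag{2}$$

We shall also use (2) without the constraint $r=q^\sharp$. It is invariant under $(q,r)\mapsto(cq,r/c)$.

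For $0<a\le\frac12$, put $\cos\phi=\sqrt{2a}$ with $0\le\phi<\pi/2$, and set $\Omega=2\sin\phi$, $b=\sin2\phi$. The SFB is $\psi=e^{iz}Q$, where

$$\begin{aligned}Q&=1+\frac{\cosh(bz-2i\phi)-\cosh bz}{D},& D&=\cosh bz-\cos\phi\cos\Omega x &&(a<\tfrac12),\\ Q&=1-\frac{4(1+2iz)}{D},& D&=1+4x^2+4z^2&&(a=\tfrac12).\end{aligned}\tag{3}$$

Let $R=Q^*$ and $\chi=D_x/D$. In both cases, differentiation gives

$$Q_x=\chi(1-Q),\quad R_x=\chi(1-R),\quad \chi_x=QR-1,\quad \chi_z=\tfrac i2\chi(R-Q). \tag{4}$$

*Function spaces.* If $f=\int e^{ikx}\,d\hat f(k)$ for a finite measure $\hat f$, let $\|f\|_s=\int(1+|k|)^s\,d|\hat f|$. This norm is submultiplicative. We let $W^s$ be the functions of finite norm that are $2\pi/\Omega$-periodic when $a<\frac12$, and that are a constant plus the Fourier transform of an integrable function when $a=\frac12$. By Wiener's lemma, $1/f\in W^s$ whenever $f\in W^s$ and $\inf|f|>0$.

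The free Schrödinger group is isometric on $W^s$. The contraction principle therefore gives a unique maximal solution of (2), which continues as long as its $W^0$ norm is bounded and retains any higher regularity of the input. All inputs below belong to every $W^s$.

The symbol $\langle f\rangle$ means the average over a period if $a<\frac12$, and $\frac1{2\pi}\int_{\mathbb R}f\,dx$ if $a=\frac12$. For $z\ge0$ we have

$$\|Q-e^{-2i\phi}\|_s+\|\chi\|_s\le C_s/(1+z). \tag{5}$$

For $a<\frac12$ the decay is in fact exponential. For $a=\frac12$ both Fourier densities have modulus $e^{-|k|\sqrt{z^2+1/4}}$.

*The fastest unstable mode.* The linearization of (2) at $(1,1)$ is $V_z=LV$, with symbol

$$L(k)=i\begin{pmatrix}1-k^2/2&1\\-1&k^2/2-1\end{pmatrix},\qquad L(k)^2=\lambda(k)^2I,\qquad \lambda(k)^2=1-\tfrac14(k^2-2)^2 .$$

For $0<|k|<2$ write $|k|=2\sin\theta_k$ with $0<\theta_k<\pi/2$. The growth rate is $\lambda(k)=\sin2\theta_k$, and the growing eigenvector is $e_k=(e^{-2i\theta_k}-1,\;e^{2i\theta_k}-1)$.

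Let $\kappa>0$ be the allowed wavenumber of fastest growth. It is $\sqrt2$ if $a=\frac12$, and a harmonic $n\Omega$ otherwise. Put

$$\theta=\theta_\kappa,\qquad \beta=\lambda(\kappa),\qquad \rho=e^{-2i\theta}.$$

Throughout we assume that

$$a\notin\mathcal E=\Big\{\tfrac38\Big\}\cup\Big\{\tfrac{n(n+1)}{2n^2+2n+1}:n\ge1\Big\}.$$

The second set consists of the values at which two harmonics tie, so $\kappa$ is unique. The values $a=0.20,\,0.30,\,0.45,\,0.47$ used in [6] all lie outside $\mathcal E$.

If $\kappa\le1$, comparison with the next harmonic gives $(\kappa+\Omega)^2>4-\kappa^2$. This forces $\kappa=\Omega>2/\sqrt5$. Since $\Omega=1$ corresponds to $a=\frac38$, we conclude that

$$\text{either }\ \theta>\pi/6\quad\text{or}\quad\pi/10<\theta<\pi/6. \tag{6}$$

## 3. Results and analysis

*Without any transverse shift.* By uniqueness, the input $Q(x,0)$ evolves into (3), which is smooth and relaxes to a plane wave. The exact evolution contains no recurrent train of peaks.

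*With a small nonzero shift.* We now take $\psi(x,0)=Q(x-\varepsilon,0)$ and denote the maximal distance of existence by $T_\varepsilon$. Define

$$C_a=\frac{24\,\beta^2\sin^2(\theta+\phi)}{N\,(\kappa+2)\,(24-\kappa^3+\Omega^2\kappa-6\Omega^2)},\qquad N=\begin{cases}\Omega\left(\frac{2-\Omega}{2+\Omega}\right)^{\kappa/(2\Omega)},&a<\frac12,\\[2pt] e^{-\kappa/2},&a=\frac12.\end{cases}\tag{7}$$

**Theorem 1.** *Let $a\in(0,\frac12]\setminus\mathcal E$. Then $T_\varepsilon<\infty$ for every sufficiently small $\varepsilon\ne0$. As $\varepsilon\to0$,*

$$T_\varepsilon=\frac1\beta\log\frac{C_a}{|\varepsilon|}+o(1)\qquad(a<\tfrac12), \tag{8}$$

$$T_\varepsilon=\log\frac1{|\varepsilon|}+\frac12\log\log\frac1{|\varepsilon|}+\log\frac{3e^{1/\sqrt2}}{\sqrt\pi\,(11+5\sqrt2)}+o(1)\qquad(a=\tfrac12). \tag{9}$$

*The limit $\lim_{z\uparrow T_\varepsilon}(T_\varepsilon-z)\sup_x|\psi(x,z)|$ exists, and it tends to $1$ as $\varepsilon\to0$. For $a=\frac12$, $\varepsilon\downarrow0$ and any fixed $M$,*

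$$\frac{e^{iz}}{\psi(x,z)}=\frac{i\sin\sqrt2x-\sqrt2\sinh\xi}{\sqrt2\cosh\xi+\sin\sqrt2x}+o(1),\qquad \xi=z-T_\varepsilon-\frac{x^2}{4T_\varepsilon}, \tag{10}$$

*uniformly for $x\in\mathbb R$ and $T_\varepsilon-M\le z<T_\varepsilon$.*

Thus the collapsing wave is locally the reciprocal of an Akhmediev breather with $a=\frac14$, up to a phase, a translation and complex conjugation.

Theorem 1 follows from a criterion for general perturbations. We call $f$ *admissible* if it is smooth and $2\pi/\Omega$-periodic (for $a<\frac12$), or if $f,xf\in H^s(\mathbb R)$ for all $s$ (for $a=\frac12$). For $0<|k|<2$ and $\sigma=\operatorname{sgn}k$, put

$$F_k=e^{i\theta_k}\big(e^{i\theta_k}+\sigma\chi-Qe^{-i\theta_k}\big)^2,\qquad G_k=e^{-i\theta_k}\big(e^{-i\theta_k}-\sigma\chi-Re^{i\theta_k}\big)^2,$$

$$A(k)=\frac{\big\langle(G_kf+F_kf^\sharp)e^{-ikx}\big\rangle\big|_{z=0}}{16\sin^2(\theta_k+\phi)\,\sin\theta_k\,\sin2\theta_k}. \tag{11}$$

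These numbers are real because $F_k=G_k^\sharp$. Set $A_\pm=A(\pm\kappa)$ and

$$p(x)=A_+e^{i\kappa x}+A_-e^{-i\kappa x},\qquad \tau_n(x,X)=1+\rho^nXp(x)+\rho^{2n}X^2\frac{A_+A_-}{\cos^2\theta}. \tag{12}$$

Finally, define a growth factor $\Gamma$ and an envelope $g_z$ by

$$\Gamma(z)=e^{\beta z},\ \ g_z=1\quad(a<\tfrac12);\qquad \Gamma(z)=\sqrt{\tfrac{\pi}{1+z}}\,e^z,\ \ g_z=e^{-x^2/4z}\quad(a=\tfrac12).$$

**Theorem 2.** *Let $a\in(0,\frac12]\setminus\mathcal E$, and let $f$ be admissible with $A_+A_-<0$. Let $X_*$ be the positive root of*

$$1-|A_++A_-|\,X+A_+A_-X^2/\cos^2\theta=0,$$

*and define $z_\varepsilon$ by $\varepsilon\Gamma(z_\varepsilon)=X_*$. Consider inputs*

$$\psi(x,0)=Q(x,0)+\varepsilon f+\varepsilon^2h_\varepsilon,\qquad \sup_\varepsilon\|h_\varepsilon\|_8<\infty .$$

*Then the following hold as $\varepsilon\downarrow0$.*

*(i) The solution blows up at $T_\varepsilon=z_\varepsilon+o(1)$.*

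*(ii) The limit $\lim_{z\uparrow T_\varepsilon}(T_\varepsilon-z)\sup_x|\psi|$ exists and tends to $1/\nu$, where*

$$\nu^2=1-\sin^2\theta\,\Big(\frac{A_++A_-}{A_+-A_-}\Big)^2 .$$

*(iii) For any fixed $M$, the distance on the Riemann sphere between $e^{2i\phi-iz}\psi$ and $(\tau_1/\tau_0)\big(x,X_*e^{\beta(z-z_\varepsilon)}g_{z_\varepsilon}(x)\big)$ tends to zero, uniformly for $x\in\mathbb R$ and $z_\varepsilon-M\le z<T_\varepsilon$.*

The condition $A_+A_-<0$ is open, and $h_\varepsilon$ is arbitrary, so this blow-up is stable under changes of the input. Some condition on $f$ is necessary. Even periodic inputs have $A_+=A_-$, and they give global solutions of the standard NLSE.

We prove Theorem 2 first, and then evaluate $A_\pm$ for a shift.

*A conservation law for the linearized equation.*

**Lemma 1.** *Let $(\delta q,\delta r)$ solve the linearization of (2) at $(Q,R)$ with input $(f,f^\sharp)$, where $f$ is admissible. For every allowed $k$ with $0<|k|<2$, the quantity*

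$$e^{-\lambda(k)z}\big\langle(G_k\,\delta q+F_k\,\delta r)e^{-ikx}\big\rangle$$

*is independent of $z$.*

*Proof.* System (2) has the Lax pair

$$\Phi_x=(\mu\sigma_3+\mathsf N)\Phi,\qquad \Phi_z=i\big[\mu(\mu\sigma_3+\mathsf N)+\mathsf K\big]\Phi,$$

$$\mathsf N=\begin{pmatrix}0&q\\-r&0\end{pmatrix},\qquad \mathsf K=\frac12\begin{pmatrix}qr-1&q_x\\r_x&1-qr\end{pmatrix},$$

where $\sigma_3=\operatorname{diag}(1,-1)$. Differentiation shows that $(\Phi_1^2,-\Phi_2^2)$ solves the linearized system.

Evaluate $\mathsf N,\mathsf K$ at $(Q,R)$, and let $\mathsf N_0$ be the value of $\mathsf N$ at $(-1,-1)$. By (2) and (4), the matrix

$$\mathsf S=\frac12\begin{pmatrix}\chi&Q+1\\R+1&-\chi\end{pmatrix}$$

satisfies

$$[\sigma_3,\mathsf S]=\mathsf N-\mathsf N_0,\qquad \mathsf S_x=\mathsf N\mathsf S-\mathsf S\mathsf N_0=\mathsf K,\qquad \mathsf S_z=i\mathsf K\mathsf S .$$

These identities say that $2(\mu-\mathsf S)$ maps Lax solutions for $(-1,-1)$ to Lax solutions for $(Q,R)$. Apply this map, at $\mu=\cos\theta_k$, to

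$$(e^{i\theta_k/2},e^{-i\theta_k/2})\,e^{(i|k|x-\lambda(k)z)/2}.$$

Squaring shows that $(F_k,-G_k)e^{-ikx-\lambda(k)z}$ solves the linearized system for $k<0$. Reflection in $x$ gives the same for $k>0$.

Any two linearized solutions $(u,v)$ and $(\tilde u,\tilde v)$ satisfy

$$(u\tilde v-v\tilde u)_z=\tfrac i2\,(u_x\tilde v-u\tilde v_x+v_x\tilde u-v\tilde u_x)_x .$$

We integrate this in $x$. On the line the integration is justified because the linearized flow preserves admissibility: its coefficients are smooth with bounded derivatives, and commuting it with $x$ produces only a first derivative. ∎

*Growth of the perturbation.* From now on we use the unknown $U=(e^{2i\phi}q,\,e^{-2i\phi}r)$, which also solves (2). The SFB becomes a solution $U_B$ tending to $\mathbf 1=(1,1)$. The linearized solution of Lemma 1 becomes a solution $V$ of

$$V_z=(L+B(z))V,\qquad \|B(z)\|_s\le C/(1+z),$$

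by (5). The formula $e^{zL}=\cosh\lambda z+L\,\lambda^{-1}\sinh\lambda z$ gives

$$\|e^{zL}\|_{W^s\to W^s}\le Ce^{\beta z}\qquad(z\ge0). \tag{13}$$

**Lemma 2.** *As $z\to\infty$, $\ \|V(z)-\Gamma(z)\,g_z\,p\,e_\kappa\|_s=o(\Gamma(z))$.*

*Proof.* Let $J=\{\pm\kappa\}$ for $a<\frac12$, and $J=\{k:\,||k|-\sqrt2|\le\frac14\}$ for $a=\frac12$. Let $\Pi$ be the spectral projection of $L$ onto the growing modes with $k\in J$. Then

$$\|e^{zL}(1-\Pi)\|\le Ce^{\beta'z}\quad\text{for some }\beta'<\beta .$$

The functional $\ell_k(u,v)=e^{-i\theta_k}u+e^{i\theta_k}v$ annihilates the decaying eigenvector, and $\ell_k(e_k)=-4\sin\theta_k\sin2\theta_k$.

Replace $(Q,R,\chi)$ by its limit $(e^{-2i\phi},e^{2i\phi},0)$ in $F_k$ and $G_k$. The bracket in Lemma 1 then becomes $-4\sin^2(\theta_k+\phi)\,\ell_k(\hat V(k))$. By (5), the error is a finite sum of terms $c(k)\,\widehat{mV_l}(k)$, where $c$ is bounded on $J$ and $m$ is independent of $k$ with $\|m\|_s\le C/(1+z)$. Lemma 1 and (11) therefore give

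$$\|\Pi V-Y\|_s\le\frac{C\|V\|_s}{1+z},\qquad Y=\int_JA(k)\,e^{\lambda(k)z+ikx}e_k\,dk. \tag{14}$$

In the periodic case the integral means a sum, and $Y=\Gamma p\,e_\kappa$.

On the line, $A$ is continuous on $J$. Moreover

$$\lambda(k)=1-(|k|-\sqrt2)^2+O\big(||k|-\sqrt2|^3\big),\qquad \lambda(k)\le1-c\,(|k|-\sqrt2)^2\ \text{ on }J.$$

Rescaling $k\mp\sqrt2$ by $z^{-1/2}$ and using dominated convergence gives $\|Y-\Gamma g_zp\,e_\kappa\|_s=o(\Gamma)$.

Let $\mathcal M(z)=\sup_{z'\le z}\|V(z')\|_s/\Gamma(z')$. Duhamel's formula yields

$$\|(1-\Pi)V(z)\|_s\le Ce^{\beta'z}+C\int_0^ze^{\beta'(z-z')}\frac{\|V(z')\|_s}{1+z'}\,dz'\le C\,\frac{1+\mathcal M(z)}{1+z}\,\Gamma(z).$$

Together with (14), this gives $\|V(z)\|_s/\Gamma(z)\le C+C\mathcal M(z)/(1+z)$. Hence $\mathcal M$ is bounded, and $\|V-Y\|_s=O(\Gamma/(1+z))$. ∎

We now put $t=z-z_\varepsilon$ and $g=g_{z_\varepsilon}$.

**Lemma 3.** *There are constants $M_0$ and $C$ with the following property. For every $M\ge M_0$ and all sufficiently small $\varepsilon$, the solution exists up to $t=-M_0$, stays in a fixed small $W^8$ neighbourhood of $\mathbf 1$ on $[-M,-M_0]$, and satisfies*

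$$\limsup_{\varepsilon\to0}\big\|U|_{t=-M}-\mathbf 1-X_*e^{-\beta M}g\,p\,e_\kappa\big\|_8\le Ce^{-2\beta M}. \tag{15}$$

*Proof.* By (13) and Gronwall's inequality, the propagator of $L+B$ from $z'$ to $z$ has norm at most

$$Ce^{\beta(z-z')}\Big(\frac{1+z}{1+z'}\Big)^C\le C'e^{3\beta(z-z')/2}.$$

Write $U=U_B+\varepsilon V+Z$. Lemma 2 gives $\|V\|_8\le C\Gamma$. As long as $\|Z\|_8\le\varepsilon\Gamma\le1$, we therefore have

$$\|Z(z)\|_8\le C\varepsilon^2e^{3\beta z/2}+C\int_0^ze^{3\beta(z-z')/2}\varepsilon^2\Gamma(z')^2\,dz'\le C_1\varepsilon^2\Gamma(z)^2 .$$

By continuity, this bound persists as long as $\varepsilon\Gamma\le\min\{1,1/(2C_1)\}$. For bounded $t$ we have $\varepsilon\Gamma(z)\to X_*e^{\beta t}$ and $\|g_z-g\|_8\to0$. Lemma 2 and (5) now give the assertions, once $M_0$ is taken large enough. ∎

*The Toda transformation.* Primes denote $x$-derivatives. Where $q\neq0$, define

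$$\Sigma(q,r)=\big(q\,[\,qr+(q'/q)'\,],\ 1/q\big).$$

This classical map [16,17] takes solutions of (2) to solutions, as the following computation shows. Put $h=q'/q$ and $m=qr$. Then (2) is equivalent to

$$q_z/q=i\big[\tfrac12(h'+h^2)+m-1\big],\qquad m_z=\tfrac i2(2hm-m')' .$$

The new product is $\tilde m=m+h'$. The first equation is exactly the equation for $\tilde r=1/q$. The two equations together give $\tilde m_z=\frac i2(2h\tilde m+\tilde m')'$, which is the equation for $\tilde q$.

The inverse of $\Sigma$ is obtained by interchanging the roles of $q$ and $r$. Define

$$\Delta_0=1,\qquad \Delta_1=r,\qquad \Delta_2=qr^3+rr''-r'^2,\qquad \Delta_3=\frac{qr\Delta_2^2+\Delta_2\Delta_2''-\Delta_2'^2}{r}.$$

Modulo $r$ we have $\Delta_2\equiv-r'^2$, $\Delta_2'\equiv-r'r''$ and $\Delta_2''\equiv-r''^2$. Hence $\Delta_3$ is also a polynomial in $q,r$ and their derivatives. Substitution gives

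$$\Sigma^{-j}(q,r)=\big(\Delta_{j-1}/\Delta_j,\ \Delta_{j+1}/\Delta_j\big),\qquad j=1,2. \tag{16}$$

If $(q,r)$ is a smooth solution of (2), then (16) solves (2) wherever $\Delta_j\ne0$. For $j=2$ this follows first where $r\ne0$, and then by continuity, since $r$ cannot vanish on an open set on which $\Delta_2\neq0$.

*The limiting profiles.* We have $p''=-\kappa^2p$ and $p'^2+\kappa^2p^2=4\kappa^2A_+A_-$. Comparing powers of $X$ in (12) then gives

$$\tau_{n+1}\tau_{n-1}-\tau_n^2=\tau_n\tau_n''-\tau_n'^2,$$

$$i\beta X(\tau_n\partial_X\tau_{n+1}-\tau_{n+1}\partial_X\tau_n)+\tfrac12(\tau_{n+1}''\tau_n-2\tau_{n+1}'\tau_n'+\tau_{n+1}\tau_n'')=0 .$$

These are the bilinear forms of the Toda equation and of (2). Consequently

$$P_n(x,X)=(\tau_{n+1}/\tau_n,\ \tau_{n-1}/\tau_n)$$

solves (2) wherever $\tau_n\neq0$, when $X$ is any constant multiple of $e^{\beta t}$. They also give

$$\Sigma P_n=P_{n+1},\qquad \Delta_i(P_j)=\tau_{j-i}/\tau_j\quad(i=0,1,2). \tag{17}$$

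**Lemma 4.** *Suppose $A_+A_-<0$.*

*(a) The function $\tau_0$ has no zero with $0\le X<X_*$, and it has zeros at $X=X_*$. At each of these, $\tau_1\ne0$ and the differential of $\tau_0/\tau_1$ satisfies $|d(\tau_0/\tau_1)|^2=dx^2+\nu^2dt^2$, where $X=X_*e^{\beta t}$.*

*(b) There is $j\in\{1,2\}$ such that $\tau_j$ has no zero with $0\le X\le X_*$.*

*Proof.* Write $A_+=\alpha e^{-y}$ and $A_-=-\alpha e^{y}$ with $\alpha,y$ real. A translation by $\pi/\kappa$ changes the sign of $\alpha$, so we may assume $\alpha>0$. With $e^\xi=\alpha X/\cos\theta$,

$$\tau_n=-2\rho^ne^{\xi}\big[\sinh(\xi-2in\theta)-i\cos\theta\,\sin(\kappa x+iy)\big]. \tag{18}$$

The zeros of $\tau_n$ are therefore given by

$$\sinh\xi\,\cos2n\theta=-\cos\theta\,\sinh y\,\cos\kappa x,\qquad \cosh\xi\,\sin2n\theta=-\cos\theta\,\cosh y\,\sin\kappa x. \tag{19}$$

(a) For $n=0$ we need $\sin\kappa x=0$. The smallest possible $\xi$ satisfies $\sinh\xi_*=-\cos\theta\,|\sinh y|$, which is the equation for $X_*$.

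At such a zero, the bracket in (18) for $n=0$ has differential

$$\beta\,(\cosh\xi_*\,dt\mp i\cosh y\,dx),$$

because $\kappa\cos\theta=\beta$. The bracket for $n=1$ equals $-2i\sin\theta\cosh(\xi_*-i\theta)$, which has modulus $\beta\cosh y$. Finally,

$$\cosh^2\xi_*/\cosh^2y=1-\sin^2\theta\tanh^2y=\nu^2 .$$

(b) Suppose first that $y\neq0$, and that (19) holds with $n=1$ and $\xi\le\xi_*$. Then $|\sinh\xi|\ge\cos\theta\,|\sinh y|$ and $\cosh\xi>\cos\theta\cosh y$. Hence $|\cos\kappa x|\ge|\cos2\theta|$ and $|\sin\kappa x|>\sin2\theta$, which is impossible. So $j=1$ works.

If $y=0$, the second equation in (19) has no solution when $\sin2n\theta>\cos\theta$. By (6), this inequality holds for $n=1$ or for $n=2$. ∎

*Passage through the singularity: proof of Theorem 2.* Fix $j$ as in Lemma 4. By compactness we may choose $\eta>0$ so that, for $0\le X\le X_*e^{\beta\eta}$, the function $\tau_j$ has no zero and $\tau_0,\tau_1$ have no common zero. For $t\le\eta$ put

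$$X(x,t)=X_*e^{\beta t}g(x),\qquad P(x,t)=P_j(x,X(x,t)).$$

**Step 1: $P$ is an approximate solution.** If $H(x,X)$ is smooth for $0\le X\le X_*e^{\beta\eta}$ and $2\pi/\kappa$-periodic in $x$, then $\|H(x,X(x,t))\|_s$ is bounded uniformly in $\varepsilon$ and $t\le\eta$. This is clear when $g=1$.

On the line, expand $H=\sum_lH_l(X)e^{il\kappa x}$. For $0\le c\le X_*e^{\beta\eta}$, the functions $H_l(ce^{-x^2/4})-H_l(0)$ have $H^{s+1}(\mathbb R)$ norms that decay rapidly in $l$, uniformly in $c$. The same is then true of their norms $\|\cdot\|_s$. The dilation $x\mapsto x/\sqrt{z_\varepsilon}$ does not increase these norms, and summation over $l$ proves the claim.

Taylor's formula in $X$ now gives

$$\|P-\mathbf 1\|_4\le Ce^{\beta t},\qquad \|P-\mathbf 1-\rho^jX\,p\,e_\kappa\|_4\le Ce^{2\beta t}. \tag{20}$$

Every term in the residual of $P$ in (2) contains $X_x$ or $X_{xx}$. The residual is thus zero in the periodic case, and has $W^4$ norm $O(z_\varepsilon^{-1/2}e^{\beta t})$ on the line.

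**Step 2: the transformed solution stays regular.** The map $\Sigma$ is analytic from a neighbourhood of $\mathbf 1$ in $W^{s+2}$ into $W^s$, and it fixes $\mathbf 1$. Its derivative there is $(u,v)\mapsto(u''+2u+v,\,-u)$, which multiplies $e^{\pm i\kappa x}e_\kappa$ by $\rho$.

Let $\tilde U$ be the solution of (2) that equals $\Sigma^jU$ at $t=-M_0$. For each fixed $M\ge M_0$ and small $\varepsilon$, it equals $\Sigma^jU$ on all of $[-M,-M_0]$, by Lemma 3 and uniqueness. Put

$$\zeta(t)=e^{-\beta t}\|\tilde U-P\|_4 .$$

The derivatives of $g$ tend to zero in every $W^s$. Hence (15) and (20) imply $\limsup_{\varepsilon\to0}\zeta(-M)\le Ce^{-\beta M}$.

As long as $\zeta\le1$ and $t\le\eta$, Duhamel's formula together with (13) and (20) gives

$$\zeta(t)\le C\zeta(-M)+o(1)+C\int_{-M}^te^{\beta t'}\zeta(t')\,dt',$$

with $C$ independent of $M$. The weight $e^{\beta t'}$ is integrable on $(-\infty,\eta]$. Gronwall's inequality therefore gives $\zeta(t)\le C'\zeta(-M)+o(1)$, with $C'$ independent of $M$.

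For large $M$ this improves the assumption $\zeta\le1$, so $\tilde U$ exists up to $t=\eta$. Letting $\varepsilon\to0$ and then $M\to\infty$ shows that $\tilde U-P\to0$ in $W^4$, uniformly on every bounded interval ending at $\eta$. By the equation, the $t$-derivative of this difference tends to zero in $W^2$. From (17) we obtain

$$\Delta_j(\tilde U)-\frac{\tau_0}{\tau_j}(x,X(x,t))\to0,\qquad \Delta_{j-1}(\tilde U)-\frac{\tau_1}{\tau_j}(x,X(x,t))\to0 \tag{21}$$

in $C^1(\mathbb R\times[-M,\eta])$, for every fixed $M$.

**Step 3: the denominator vanishes.** Fix $\delta>0$. By (21) and Lemma 4(a), $\Delta_j(\tilde U)$ is bounded away from zero on $-M_0\le t\le-\delta$ when $\varepsilon$ is small. On the line it is also bounded away from zero wherever $g$ is small.

Let $x_0$ be a zero of $\tau_0(\cdot,X_*)$. Since $g\to1$ locally in $C^1$, the map $\Delta_j(\tilde U):\mathbb R^2\to\mathbb C$ converges in $C^1$ near $(x_0,0)$ to a map with a nondegenerate zero at that point. By the inverse function theorem, $\Delta_j(\tilde U)$ has a zero tending to $(x_0,0)$. There is therefore a first value $t_\varepsilon\ge-M_0$ at which $\Delta_j(\tilde U)$ has a zero, and $t_\varepsilon\to0$.

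On $[-M_0,t_\varepsilon)$, formula (16) applied to $\tilde U$ defines a solution of (2). It lies in every $W^s$ by Wiener's lemma, and it agrees with $U$ at $t=-M_0$. By uniqueness,

$$e^{2i\phi-iz}\psi=\Delta_{j-1}(\tilde U)/\Delta_j(\tilde U)\qquad(t<t_\varepsilon). \tag{22}$$

By (21) and the choice of $\eta$, the numerator and the denominator are never small simultaneously. Hence $|\psi|\to\infty$ at every first zero of $\Delta_j(\tilde U)$, and $T_\varepsilon=z_\varepsilon+t_\varepsilon$. This proves (i). Statement (iii) follows from (21) and (22).

**Step 4: the rate.** At any first zero, (21) forces $\tau_0(x,X)\to0$, while $X\le X_*e^{\beta t_\varepsilon}$. So $(x,X)$ approaches, modulo the period, one of the zeros described in Lemma 4(a). By (21), the squared modulus of the differential of $\Delta_j/\Delta_{j-1}$ at that point tends to $dx^2+\nu^2dt^2$.

For each small $\varepsilon$ the first zeros are thus nondegenerate and finite in number (per period, if $a<\frac12$). Away from them $\psi$ stays bounded. Near each of them, we expand $\Delta_j/\Delta_{j-1}$ to first order and minimize its modulus over $x$. The minimum is $(c+o(1))(T_\varepsilon-z)$ as $z\uparrow T_\varepsilon$, with a constant $c$ that tends to $\nu$ as $\varepsilon\to0$. This proves (ii). ∎

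*The amplitude created by a shift: proof of Theorem 1.* By reflection we may take $\varepsilon>0$. Put $\omega=Q(x,0)-1$. The shifted input has the form required in Theorem 2, with

$$f=-\omega',\qquad f^\sharp=\omega' .$$

The bound on $h_\varepsilon$ follows from $|e^{-ik\varepsilon}-1+ik\varepsilon|\le k^2\varepsilon^2/2$. Since $f$ is odd and $G_{-k}(x)=G_k(-x)$, formula (11) gives

$$A_+=-A_-=\frac{I}{16\sin^2(\theta+\phi)\sin\theta\sin2\theta},\qquad I=\big\langle\omega'\,(G_{-\kappa}-F_{-\kappa})\,e^{i\kappa x}\big\rangle\big|_{z=0}. \tag{23}$$

It remains to compute $I$ and to check that it does not vanish.

At $z=0$, equations (3) and (4) give

$$\omega'=-\chi\omega,\qquad \chi'=\omega^2+2\omega,\qquad \chi^2=-\Omega^2-4\omega-\omega^2 .$$

Hence

$$\begin{aligned}G_{-\kappa}-F_{-\kappa}&=-i\kappa(i\kappa-\chi)^2+4\omega(i\kappa-\chi)+i\kappa\omega^2\\&=i\kappa(\kappa^2+\Omega^2)-2\kappa^2\chi+8i\kappa\omega+2i\kappa\omega^2+4\omega'.\end{aligned}$$

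Put $w_l=\langle\omega^le^{i\kappa x}\rangle$. Integration by parts yields

$$I=\kappa^2(\kappa^2-\Omega^2)w_1-4(\kappa^2+\Omega^2)w_2-\big(\tfrac43\kappa^2+16\big)w_3-4w_4 .$$

The same relations give

$$(\omega^l)''=-l^2\Omega^2\omega^l-2l(2l+1)\omega^{l+1}-l(l+1)\omega^{l+2},$$

and therefore

$$(\kappa^2-\Omega^2)w_1=6w_2+2w_3,\qquad(\kappa^2-4\Omega^2)w_2=20w_3+6w_4 .$$

Eliminating $w_3$ and $w_4$, we find

$$I=\tfrac13(\kappa^2-\Omega^2)(\kappa^2-4)\,w_1+\tfrac23(12-\kappa^2-2\Omega^2)\,w_2 .$$

The profile $\omega$ is explicitly

$$\omega=-\Omega\sum_{l\in\mathbb Z}\Big(\frac{2-\Omega}{2+\Omega}\Big)^{|l|/2}e^{il\Omega x}\quad(a<\tfrac12),\qquad \omega=-\frac1{x^2+1/4}\quad(a=\tfrac12).$$

In both cases $w_1=-N$ and $w_2=(\kappa+2)N$, with $N$ as in (7). Thus

$$I=\tfrac13N(\kappa+2)\,(24-\kappa^3+\Omega^2\kappa-6\Omega^2).$$

The last factor is positive. If $\kappa=\Omega$, it equals $6(4-\Omega^2)$. Otherwise $\Omega<1$ and $\kappa<2$, so it exceeds $10$.

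Consequently $A_+A_-<0$ and $\nu=1$, and by (23),

$$X_*=\frac{\cos\theta}{A_+}=\frac{8\beta^2\sin^2(\theta+\phi)}{I}=C_a .$$

Solving $\varepsilon\Gamma(z_\varepsilon)=C_a$ gives (8). It also gives (9), since $C_{1/2}=3e^{1/\sqrt2}/(11+5\sqrt2)$. The rate follows from Theorem 2(ii). Finally, (10) follows from Theorem 2(iii) and (18) with $\theta=\pi/4$ and $y=0$, because $\tau_0/\tau_1$ is then bounded. ∎

*The parameters of the earlier simulations.* When the fundamental harmonic is the fastest one, (8) simplifies to

$$T_\varepsilon=\frac1b\log\frac{b\,\Omega^2}{2|\varepsilon|}+o(1).$$

For the values $a=0.30$, $\varepsilon=3\times10^{-3}$ used in [6], the leading term is about $5.7$. For $a=0.47$ the third harmonic is the fastest, and $C_a\approx1.16$. At $\varepsilon=4.605\times10^{-6}$ the leading term is then about $12.5$. These numbers are only evaluations of (8), since our proof does not quantify how small $\varepsilon$ must be. The theorem suggests, but does not prove, that the tall finite peaks in [6] are numerical traces of a pole.

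## 4. Conclusions

In the PT-symmetric nonlocal NLSE, every sufficiently small nonzero transverse shift of a Peregrine input leads to blow-up, and the same holds for Akhmediev inputs with $a\notin\mathcal E$. No tuning of the shift is required. The blow-up distance is given by (8) or (9), and the peak amplitude grows like the reciprocal of the remaining distance. The same kind of collapse occurs whenever a small perturbation excites the two fastest sidebands with opposite signs. We have not treated large shifts, the countable set $\mathcal E$, or general perturbations with $A_+A_-\ge0$.
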